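\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{front}{}{}{\itshape}{}{\bfseries}{.}{ }{(#2) #1}
\theoremstyle{front}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\CC}{\mathcal C}
\newcommand{\CB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ap}{\boldsymbol\alpha_p}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Prin}{Pr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of Howe's theorem on kernels of polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
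Let $\CC$ be an isogeny class of abelian varieties over a finite field.
Howe showed that the Jordan--H\"older classes of the kernels of polarizations
in $\CC$ are the effective members of a single coset of an explicit subgroup
of a Grothendieck group. We give a short proof of this theorem, valid for every
isogeny class and in every characteristic. The proof needs neither Dieudonn\'e
modules nor a local--global principle for algebras with involution. We also
derive Howe's criteria for the existence of principal polarizations, including
the one for simple varieties of odd dimension, without computing his
obstruction group.
\end{abstract}

\maketitle

\section{Introduction}

An isogeny class of abelian varieties over a finite field may fail to contain a
principally polarized variety. In \cite{H96} Howe showed that for simple
varieties such a failure places strong restrictions on the Weil number $\pi$ of
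the class. Recall that if $K=\Q(\pi)$ is not totally real then it is a
CM-field; we write $K^+$ for its maximal real subfield.

\begin{theorem}\label{PP}
An isogeny class of simple abelian varieties over a finite field, with Weil
number $\pi$, has a principally polarized member in each of the following
cases\textup:
\begin{enumerate}
\item[(a)] $K$ is totally real\textup;
\item[(b)] $K$ is a CM-field and $K/K^+$ is ramified at some finite
prime\textup;
\item[(c)] $K$ is a CM-field and $\pi-\ov\pi$ is divisible by a prime of $K^+$
that remains prime in $K$.
\end{enumerate}
\end{theorem}

In odd dimension one of these conditions always holds.

\begin{theorem}\label{odd}
If a simple abelian variety over a finite field has odd dimension, then its
isogeny class has a principally polarized member.
\end{theorem}

Both statements are consequences of the main theorem of \cite{H96}, which
applies to an arbitrary isogeny class $\CC$ over a finite field. Let
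$R=\Z[F,V]$ be the ring generated by Frobenius and Verschiebung. The
composition factors of a finite subgroup scheme $X$ of a variety in $\CC$ are
recorded by an element $[X]$ of the Grothendieck group $G(\Mod_R)$ of finite
$R$-modules. An element of this group is \emph{attainable} if it is
$[\ker\lambda]$ for a polarization $\lambda$ of a variety in $\CC$, and
\emph{effective} if it is the class of a module. In \S5 we recall the
definitions of a subgroup $Z(R)$ of $G(\Mod_R)$ and of a quotient $\CB(R)$
of $Z(R)$, both of which depend only on $R$.

\begin{theorem}\label{main}
For every isogeny class $\CC$ of abelian varieties over a finite field there
exists $I_\CC\in\CB(R)$ with the following property\textup: an element of
$G(\Mod_R)$ is attainable if and only if it is effective, lies in $Z(R)$, and
has image $I_\CC$ in $\CB(R)$. In particular, $I_\CC$ vanishes exactly when
$\CC$ has a principally polarized member.
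\end{theorem}

The purpose of this paper is to give simpler proofs of these three theorems. We
keep Howe's plan, which is to move from one polarization to another by
composing with positive endomorphisms and dividing by isotropic subgroups. Most
of the work in \cite{H96} goes into three supporting results, and it is their
proofs that we replace.

The first is a formula for the kernel of an endomorphism, proved in
\cite[\S3]{H96} with Tate modules and a case-by-case study of Dieudonn\'e
modules. In \S3 we deduce it from the formula for the \emph{degree} of an
endomorphism by approximating an idempotent, and the argument is the same at
all primes.

The second describes the reduced norms of positive symmetric endomorphisms. In
\cite[\S4]{H96} a field containing an element of the required norm is built
abstractly and then embedded in the endomorphism algebra. This takes a
local--global principle for embeddings of fields with involution, along with
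facts about quasisplit unitary groups. In \S4 we choose the field inside the
algebra first and the element afterwards, so no embedding problem arises.

The third produces isotropic subgroups in the kernel of a polarization. In \S5
we prove it in a form that also yields the parity condition defining $Z(R)$,
which in \cite{H96} has a separate proof. Because we use the fact that the
pairing on the kernel is a commutator, characteristic $2$ needs no special
treatment. Finally, in \S6 we obtain Theorems~\ref{PP} and~\ref{odd} directly.
We neither use nor reprove the calculation of $\CB(R)$ in \cite[\S6]{H96}.

As far as we know, the proof in \cite{H96}, which builds on the ordinary case
\cite{H95}, has been the only proof of Theorem~\ref{main}; later papers such as
\cite{BGM,HMNR,Ryb} quote the results. The proposed extension to arbitrary base
fields in \cite[\S3]{H01} relies on \cite[\S4]{H96} for reduced norms, and its
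corrigendum shows that the existence of isotropic subgroups can fail over $\Q$.
Two of our ingredients are borrowed from elsewhere. Choosing a commutative
subalgebra by weak approximation, and then prescribing Hilbert symbols in it,
is a familiar technique in the arithmetic of classical groups; see for instance
\cite[Prop.~2.4 and \S6]{PR}. The commutativity of a theta group over a group
scheme of prime order is due to Mumford \cite[\S23]{Mum}; we include a proof of
the case we need.

\subsubsection*{Conventions}
Morphisms, polarizations, and subgroup schemes are defined over the base field.
A \emph{prime} of an order is a maximal ideal.

\section{Preliminaries}

Let $k$ be a field of characteristic $p$ with $q$ elements, let $\CC$ be an
isogeny class over $k$, and let $A\in\CC$. The center of
$E=(\End A)\otimes\Q$ is $K=R\otimes\Q$. It is a product of totally real fields
and CM-fields $K_i$, and complex conjugation $a\mapsto\ov a$ on $K$ exchanges
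$F$ and $V=q/F$. We write $R^+$ and $K^+$ for the fixed rings, and $\OO$ for
the maximal order of $K$. The algebra $E$ is a product of central simple
$K_i$-algebras $E_i$ of dimensions $d_i^2$, and $\Nrd\colon E\to K$ denotes
the reduced norm, taken factor by factor. We use the following standard facts.

\subsubsection*{Tate's theorem \textup{\cite[Th.~1]{Tate}}}
The isogeny factor $A_i$ of $A$ corresponding to $E_i$ satisfies
$2\dim A_i=d_i[K_i:\Q]$. The invariant of $E_i$ at a place $w$ of $K_i$ is
$1/2$ if $w$ is real, is $[K_{i,w}:\Q_p]\,w(F)/w(q)$ if $w\mid p$, and is $0$
otherwise. In particular, if $K_i$ is a CM-field then $E_i$ splits at every
finite place with $w=\ov w$: for such a $w$ above $p$ we have $w(F)=w(q)/2$,
and the local degree is even.

\subsubsection*{Degrees \textup{\cite[\S19]{Mum}}}
The degree on $E_i$ is a multiplicative polynomial function, homogeneous of
degree $2\dim A_i$, and every such function is a power of
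$N_{K_i/\Q}\circ\Nrd$. By Tate's theorem the exponent is $1$, so
\begin{equation}\label{deg}
\deg\alpha=N_{K/\Q}(\Nrd\alpha)\qquad\text{for all }\alpha\in\End A.
\end{equation}

\subsubsection*{Positivity \textup{\cite[\S21]{Mum}}}
Let $\lambda$ be a polarization of $A$. Its Rosati involution on $E$ induces
complex conjugation on $K$. An element $\alpha$ fixed by this involution is
\emph{symmetric}. For such an element $\Q[\alpha]$ is a product of totally real
fields, so the minimal polynomial of $\alpha$ over $\Q$ has distinct real
roots, which we call the \emph{eigenvalues} of $\alpha$. We call $\alpha$
\emph{positive} if it is symmetric and its eigenvalues are positive. An element
$\alpha\in E$ is positive if and only if $n\lambda\alpha$ is a polarization for
some integer $n>0$.

\subsubsection*{Descent \textup{\cite[\S23]{Mum}}}
Since $k$ is finite, $\lambda$ comes from an ample line bundle on $A$ by Lang's
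theorem. The theta group of this bundle is a central extension of
$X=\ker\lambda$ by $\Gm$, and its commutator is a perfect alternating pairing
$e\colon X\times X\to\Gm$. Suppose $Y\subset X$ is \emph{isotropic}, that is,
$e$ is trivial on $Y\times Y$, and let $\varphi\colon A\to A/Y$ be the quotient
map. Then $\lambda=\hat\varphi\mu\varphi$ for a polarization $\mu$ of $A/Y$.
(Mumford works over $\ov k$, but $\mu$ is unique and hence defined over~$k$.)

\section{Kernels of endomorphisms}

The group $G(\Mod_R)$ is free abelian on the classes $[\p]$ of the modules
$R/\p$, where $\p$ runs over the primes of $R$. It has an involution
$P\mapsto\ov P$ that sends $[\p]$ to $[\ov\p]$. Let
$\Prin\colon K^\times\to G(\Mod_R)$ be the homomorphism that sends a
non-zero-divisor $a\in R$ to the class of $R/aR$. It commutes with conjugation.
We write $\ord_\p a$ for the coefficient of $[\p]$ in $\Prin(a)$.

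Suppose $\p$ has residue characteristic $\ell$. The completion $R_\p$ is a
direct factor of $R\otimes\Z_\ell$, and $R_\p\otimes\Q$ is the product of the
completions of $K$ at the primes $\q$ of $\OO$ over $\p$. Let $N_\p$ be the
norm from this algebra to $\Q_\ell$. Then for all $a\in K^\times$ we have
\begin{equation}\label{ord}
(\#R/\p)^{\ord_\p a}=|N_\p(a)|_\ell^{-1}
 =\prod_{\q\mid\p}(\#\OO/\q)^{v_\q(a)} .
\end{equation}
Indeed, the second equality is the usual one for local norms, and for the first
we may assume $a\in R$, in which case both sides equal $\#R_\p/aR_\p$.

Every finite commutative group scheme over $k$ has Frobenius and Verschiebung
endomorphisms relative to $k$. They commute with all homomorphisms, and Cartier
duality exchanges them. So if $X$ is a finite subgroup scheme of a variety in
$\CC$, then $R$ acts on $X$, on its subquotients, and on their duals, and $X$
is the direct sum of its $\p$-primary parts $X_\p$. A simple subquotient $Y$ is
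killed by a unique prime $\p$, which we call its \emph{type}, and the dual
$\widehat Y$ then has type $\ov\p$. We let $[X]$ be the sum of the classes
$[\p]$ of the types of the composition factors of~$X$.

A simple $Y$ of type $\p$ falls under at least one of three cases. If $Y$ is
\'etale, then $Y(\ov k)$ has no nontrivial proper $F$-stable subgroup, so
$Y(\ov k)\cong R/\p$. If $\widehat Y$ is \'etale, then likewise
$\widehat Y(\ov k)\cong R/\ov\p$. Otherwise $Y\cong\ap$, so that $\p=(p,F,V)$
and $R/\p=\F_p$. This list shows that our $[X]$ is the element written
$\epsilon([X]_\CC)$ in \cite{H96}. It also shows that \emph{a simple group
scheme of type $\p$ has rank $\#R/\p$}.

For composable isogenies between varieties in $\CC$ we have
\begin{equation}\label{add}
[\ker\psi\varphi]=[\ker\psi]+[\ker\varphi]
\qquad\text{and}\qquad
[\ker\hat\varphi]=\ov{[\ker\varphi]},
\end{equation}
the second equality because $\ker\hat\varphi$ is the Cartier dual of
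$\ker\varphi$.

\begin{theorem}\label{kernel}
Every isogeny $\alpha\in\End A$ satisfies $[\ker\alpha]=\Prin(\Nrd\alpha)$.
\end{theorem}

\begin{proof}
Let $X=\ker\alpha$, and let $\p$ be a prime of $R$ of residue characteristic
$\ell$; we allow $\ell=p$. By \eqref{ord} and the remark on ranks, we must show
that $X_\p$ has rank $|N_\p(\Nrd\alpha)|_\ell^{-1}$.

Let $u\in R\otimes\Z_\ell$ be the idempotent of the factor $R_\p$, and put
\[
\gamma=u\alpha+(1-u)\in(\End A)\otimes\Z_\ell .
\]
Since $u$ is central we have $\Nrd\gamma=u\Nrd\alpha+(1-u)$, and the norm of
this element to $\Q_\ell$ is $N_\p(\Nrd\alpha)\ne0$. Choose $\beta\in\End A$
with $\beta\equiv\gamma\bmod\ell^n$. If $n$ is large, then $\ell^{n-1}$ kills
$X_\p$, and by \eqref{deg} and continuity
\[
|\deg\beta|_\ell=|N_\p(\Nrd\alpha)|_\ell .
\]
In particular $\beta$ is an isogeny. It acts as $\alpha$ on $uA[\ell^n]$ and as
the identity on $(1-u)A[\ell^n]$, so the $\ell^n$-torsion of $\ker\beta$ is
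$X_\p$. As this is already killed by $\ell^{n-1}$, it is the whole
$\ell$-primary part of $\ker\beta$. Hence $X_\p$ has rank
$|\deg\beta|_\ell^{-1}$, as required.
\end{proof}

\section{Reduced norms}

We first recall the class field theory of a CM-field $M$ over its maximal real
subfield $L$. For $x\in L^\times$ let $S(x)$ be the set of places of $L$ at
which $x$ is not a local norm from $M$. A real place lies in $S(x)$ exactly
when $x$ is negative there, and an inert finite place lies in $S(x)$ exactly
when $x$ has odd valuation there.
\begin{enumerate}
\item[(A)] The sets $S(x)$ are precisely the finite sets of even cardinality
that consist of places not split in $M$. Moreover, $S(x)=S(y)$ if and only if
$y/x$ is a norm from $M$. (These are Hilbert reciprocity, its converse, and the
Hasse norm theorem; see \cite[71:18, 71:19, 71:19a, 65:23]{OM}.)
\item[(B)] Let $L'$ be a totally real finite extension of $L$, let
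$x\in L'^\times$, and form $S(x)$ with respect to $L'M/L'$. A place of $L$ lies
in $S(N_{L'/L}x)$ if and only if it lies under an odd number of places of
$S(x)$. (This is the compatibility of local reciprocity maps with norms; see
\cite[Ch.~XIII, \S4]{Serre}.)
\end{enumerate}

Following \cite{H96}, we put $K^\dagger=\prod K_i^\dagger$. Here $K_i^\dagger$
consists of the totally positive elements of $K_i^+$ when $K_i$ is a CM-field,
and of the squares of the totally positive elements of $K_i$ when $K_i$ is
real. Fix a polarization of $A$.

\begin{theorem}\label{norms}
If $\alpha\in E$ is positive then $\Nrd\alpha\in K^\dagger$. Conversely, every
$y\in K^\dagger$ can be written $y=z\ov z\Nrd\alpha$ with $z\in K^\times$ and
with $\alpha\in E$ positive.
\end{theorem}

\begin{proof}
The Rosati involution preserves each $E_i$, so we may assume that $K$ is a
field and that $E$ has dimension $d^2$ over $K$.

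Suppose $K$ is real. For the converse we take $\alpha=1$, since $y$ is a
square. For the first statement, embed $K$ in $\mathbf R$. By Tate's theorem
$E\otimes_K\mathbf R$ is a matrix algebra over Hamilton's quaternions. A
positive $\alpha$ satisfies a polynomial with distinct real roots, so in this
algebra it is conjugate to a real diagonal matrix. Every root of its reduced
characteristic polynomial therefore has even multiplicity, and this polynomial
is $g^2$ for a monic $g\in K[t]$. The product of the roots of $g$ is a totally
positive element of $K$ whose square is $\Nrd\alpha$.

Now suppose $K$ is a CM-field. The reduced characteristic polynomial of a
symmetric element has coefficients in $K^+$, and the first statement follows.
For the converse, let $S=S(y)$. This set consists of an even number of finite
places of $K^+$, none of them split in $K$. If $S$ is empty, then $y$ is a norm
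by (A) and we take $\alpha=1$. So assume $S$ is not empty.

For $v\in S$, Tate's theorem shows that $E\otimes_{K^+}K^+_v$ is the algebra of
$d\times d$ matrices over the field $K\otimes_{K^+}K_v^+$. The involution on
this algebra is the adjoint for a Hermitian form, and this form has an
orthogonal basis \cite[Thms.~8.7.4 and~7.6.3]{Sch}. Let $\theta_v$ be diagonal
in such a basis, with distinct entries in $K_v^+$. Then $\theta_v$ is fixed by
the involution. By weak approximation in the $K^+$-vector space of symmetric
elements of $E$, there is a symmetric $\theta\in E$ as close as we like to
$\theta_v$ for every $v\in S$. By Hensel's lemma we may thus assume that the
reduced characteristic polynomial $f\in K^+[t]$ of $\theta$ has $d$ distinct
roots in $K_v^+$ for every $v\in S$.

In particular $f$ is separable, so $K^+[t]/(f)$ is a product of fields. Let $L$
be one of them. It is totally real because the eigenvalues of $\theta$ are
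real, and every $v\in S$ splits completely in $L$. Choose one place of $L$ over
each $v\in S$. The completion of $L$ at this place is $K_v^+$, so the place
does not split in $LK$. By (A) the chosen places form the set $S(x)$ for some
$x\in L^\times$. They are all finite, so $x$ is totally positive, and (B) gives
$S(N_{L/K^+}x)=S(y)$.

Let $g\in K^+[t]$ have image $x$ in $L$ and image $1$ in the other factors of
$K^+[t]/(f)$, and put $\alpha=g(\theta)$. Then $\alpha$ is symmetric, and each
of its eigenvalues is either $1$ or a conjugate of $x$, so $\alpha$ is
positive. Its reduced norm is the product of the values of $g$ at the roots of
$f$, which is $N_{L/K^+}x$. By (A), the quotient $y/\Nrd\alpha$ is a norm
from~$K$.
\end{proof}

\section{Kernels of polarizations}

We begin with Howe's definitions. The group $Z(R)$ consists of the elements
$P\in G(\Mod_R)$ with $P=\ov P$ whose image in $G(\Mod_{R^+})$, under
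restriction of scalars, is divisible by $2$. Further,
\[
B(R)=\{Q+\ov Q:Q\in G(\Mod_R)\},\qquad
\Gamma=B(R)+\Prin(K^\dagger),\qquad
\CB(R)=Z(R)/\Gamma .
\]
(The inclusion $\Gamma\subset Z(R)$ will come out of the proof below.)

Call a prime $\p$ of $R$ \emph{split} if $\p\ne\ov\p$. If $\p=\ov\p$, call it
\emph{ramified} or \emph{inert} according as conjugation acts trivially or
nontrivially on $R/\p$. Thus the ramified primes are those that contain $F-V$.
A non-split prime that contains $p$ contains $FV$, and hence both $F$ and $V$;
it is therefore ramified.

The primes of $R$ over $\p^+=\p\cap R^+$ are $\p$ and $\ov\p$, and $R/\p$ is
generated over the finite field $R^+/\p^+$ by a root of $(t-F)(t-V)$. So this
extension has degree $2$ if $\p$ is inert and degree $1$ if $\p$ is ramified.
Hence, for $P=\ov P$,
\begin{equation}\label{ZB}
\begin{aligned}
P\in Z(R)&\iff P\text{ has even coefficients at all ramified primes},\\
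P\in B(R)&\iff P\text{ has even coefficients at all non-split primes}.
\end{aligned}
\end{equation}

The following proposition is proved at the end of the section.

\begin{proposition}\label{descent}
Let $P$ be attainable, and let $m$ be the coefficient of $[\p]$ in $P$. Suppose
that $m\ge1$, and that $m\ge2$ if $\p$ is inert. Then $P-[\p]-[\ov\p]$ is
attainable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $A\in\CC$ and a polarization $\lambda$ of $A$, and let
$P_0=[\ker\lambda]$. In the first two steps we show that the attainable
elements are the effective elements of $P_0+\Gamma$. In the third we show that
this coset lies in $Z(R)$. It follows that $\Gamma\subset Z(R)$, and that the
theorem holds with $I_\CC$ equal to the class of $P_0$. The last assertion of
the theorem is then clear, because a polarization is principal exactly when its
kernel has class $0$.

For $n>0$ let $D_n=[A[n]]$. By Theorem~\ref{kernel} we have
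$D_n=\Prin(\Nrd n)$, so $D_n=\ov{D_n}$ and $D_{nn'}=D_n+D_{n'}$, and by
\eqref{ord} every prime containing $n$ occurs in $D_n$. Hence for every
$Q\in G(\Mod_R)$ the element $D_n-Q$ is effective once $n$ is sufficiently
divisible.

\emph{Step one.} Let $\mu$ be a polarization of a variety $A'\in\CC$, and let
$\varphi\colon A\to A'$ be an isogeny. Then $\hat\varphi\mu\varphi$ is a
polarization of $A$, so it equals $\lambda\alpha$ for a positive $\alpha\in E$.
After replacing $\varphi$ by a multiple we have $\alpha\in\End A$. With
$Q=[\ker\varphi]$, equation \eqref{add} and Theorem~\ref{kernel} give
\[
[\ker\mu]+Q+\ov Q=P_0+\Prin(\Nrd\alpha).
\]
By Theorem~\ref{norms}, the effective element $[\ker\mu]$ lies in $P_0+\Gamma$.

\emph{Step two.} Let $P\in P_0+\Gamma$ be effective. Since
$\Prin(z\ov z)\in B(R)$ for all $z\in K^\times$, Theorem~\ref{norms} lets us
write
\[
P=P_0+\Prin(\Nrd\alpha)+Q+\ov Q
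\]
with $\alpha\in E$ positive and $Q\in G(\Mod_R)$. Choose $n$ so divisible that
$n\alpha\in\End A$, that $\nu=n^2\lambda\alpha$ is a polarization, and that
$Q'=D_n-Q$ is effective. Then
\[
[\ker\nu]=P_0+\Prin(\Nrd\alpha)+2D_n=P+Q'+\ov{Q'} .
\]
If $[\p]$ occurs in $Q'$, then Proposition~\ref{descent} applies to
$P+Q'+\ov{Q'}$, and shows that this element remains attainable when $Q'$ is
replaced by $Q'-[\p]$. Repeating this until $Q'=0$, we find that $P$ is
attainable.

\emph{Step three.} An attainable element $P$ satisfies $P=\ov P$, because the
kernel of a polarization is self-dual. If its coefficient at a ramified prime
were odd, then repeated use of Proposition~\ref{descent} would give an
attainable element with coefficient $-1$ there, which is absurd. So attainable
elements lie in $Z(R)$ by \eqref{ZB}. Now let $P$ be any element of
$P_0+\Gamma$. For suitable $n$ the element $P+2D_n$ of this coset is effective,
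hence attainable. Since $2D_n\in B(R)\subset Z(R)$, we get $P\in Z(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descent}]
Let $P=[X]$, where $X$ is the kernel of a polarization, and let $e$ be the
pairing on $X$. By descent and \eqref{add}, it is enough to find an isotropic
simple subgroup scheme $Y$ of $X_\p$. The isomorphism $X\to\widehat X$ given by
$e$ commutes with $F$ and $V$, so
\[
e(rx,y)=e(x,\ov ry)\qquad\text{for all }r\in R .
\]

Suppose first that $\p$ is split, and let $Y$ be any simple subgroup scheme of
$X_\p$. The map $Y\to\widehat Y$ given by $e$ is zero, because $Y$ and
$\widehat Y$ are simple of different types.

Suppose next that $\p=\ov\p$ and $p\in\p$, and again let $Y$ be any simple
subgroup scheme of $X_\p$. Then $F$ and $V$ kill $Y$, so $Y\cong\ap$. The
truncated exponential identifies $\ap$ with its dual, and $\End\ap=k$, so on
$Y\times Y=\operatorname{Spec}k[s,t]/(s^p,t^p)$ we have
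$e(s,t)=\sum_{i<p}(bst)^i/i!$ for some $b\in k$. Every $\Gm$-torsor over the
local scheme $Y$ is trivial. So the part of the theta group over $Y$ is given
by a cocycle $c(s,t)$ with $c(s,0)=c(0,t)=1$, and $e(s,t)=c(s,t)/c(t,s)$.
Modulo $(s^2,t^2)$ the cocycle has the form $1+b'st$, which is symmetric in $s$
and $t$. Hence $b=0$, and $Y$ is isotropic.

Finally, suppose that $\p=\ov\p$ and that $\kappa=R/\p$ has characteristic
$\ell\ne p$ (compare \cite[\S7]{H95}). Then $e$ is perfect on the $R$-module
$M=X_\p(\ov k)$, which has length $m$. Let $W\ne0$ be the $\kappa$-vector space
of elements of $M$ killed by $\p$. Every line $\kappa x$ in $W$ is stable under
$F$, and so defines a simple subgroup scheme of $X_\p$. It is isotropic if
\begin{equation}\label{iso}
e(rx,x)=1
\end{equation}
for all $r\in\kappa$. Now $e(r\ov rx,x)=e(\ov rx,\ov rx)=1$, and the elements
$r\ov r$ additively generate the subfield $\kappa^+$ fixed by conjugation: in
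the inert case the norm is surjective, and in the ramified case every element
is a sum of two squares. Thus \eqref{iso} holds for all $r\in\kappa^+$ and all
$x\in W$. If $\p$ is ramified we are done.

So let $\p$ be inert and $m\ge2$. If $\dim_\kappa W=1$, then $W$ is the only
simple submodule of $M$. Its orthogonal complement in $M$ is a submodule of
length $m-1>0$ and so contains $W$; that is, $W$ is isotropic. If
$\dim_\kappa W\ge2$, let $h=[\kappa^+:\F_\ell]$ and identify the $\ell$th roots
of unity with $\F_\ell$. As $r$ runs through an $\F_\ell$-basis of
$\kappa/\kappa^+$, condition \eqref{iso} imposes $h$ homogeneous quadratic
equations over $\F_\ell$ on the vector $x$, which has at least $4h$
coordinates. The number of variables exceeds the sum of the degrees, so by the
Chevalley--Warning theorem there is a nonzero solution.
\end{proof}

\section{Vanishing of the obstruction element}

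In this section $\CC$ is an isogeny class of simple varieties, and we identify
$F$ with $\pi$. Let $\lambda$ be a polarization of some $A\in\CC$, and let
$P_0=[\ker\lambda]$. The next lemma takes the place of \cite[Prop.~7.1]{H96}.

\begin{lemma}\label{lift}
If $P_0$ has odd coefficient at an inert prime $\p$ of $R$, then some prime
$\q$ of $\OO$ over $\p$ satisfies $\q=\ov\q$.
\end{lemma}

\begin{proof}
The residue characteristic $\ell$ of $\p$ is not $p$. Let $T$ be the
$\ell$-adic Tate module of $A$. The Weil pairing of $\lambda$ is a
nondegenerate alternating form $\psi$ on $T\otimes\Q$ with
$\psi(ax,y)=\psi(x,\ov ay)$ for $a\in K$. If $T^\vee$ denotes the dual lattice,
then $T^\vee/T$ is the $\ell$-primary part of $(\ker\lambda)(\ov k)$.

Choose $n>0$ with $n\OO\subset R$ and put $U=n\OO T$, so that
$U\subset T\subset T^\vee\subset U^\vee$. The modules $T/U$ and $U^\vee/T^\vee$
are dual to each other and $\p=\ov\p$, so $R/\p$ occurs in them equally often.
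It therefore occurs an odd number of times in $M=U^\vee/U$. But $M$ is an
$\OO$-module, and $\psi$ pairs its primary parts $M_\q$ and $M_{\ov\q}$
perfectly. For $\q$ over $\p$ these two parts thus have the same order, and
hence the same length over $R$. Since $\bigoplus_{\q\mid\p}M_\q$ has odd length
over $R$, some $\q$ over $\p$ equals $\ov\q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PP}]
By Theorem~\ref{main} we must show that $P_0\in\Gamma$. In case (a) every prime
of $R$ is ramified, so $Z(R)=B(R)$ by \eqref{ZB} and we are done. In cases (b)
and (c) there is a prime $\q_0=\ov{\q_0}$ of $\OO$ that contains $\pi-\ov\pi$;
in case (b) this is because conjugation acts trivially on the residue field of
a ramified prime. Note that $\q_0\cap R$ is not inert.

For each inert prime $\p$ of $R$ at which $P_0$ has odd coefficient, choose one
prime $\q$ as in Lemma~\ref{lift}. If the number of primes chosen is odd, add
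$\q_0$ to them. By (A), the places of $K^+$ under the chosen primes form the
set $S(y)$ for some nonzero $y\in K^+$. These places are finite, so
$y\in K^\dagger$.

Let $\p$ be any inert prime of $R$. By \eqref{ord},
\[
\ord_\p y=\sum_{\q\mid\p}[\OO/\q:R/\p]\,v_\q(y).
\]
Two distinct conjugate primes contribute equal terms. If $\q=\ov\q$, then
conjugation is an involution of the finite field $\OO/\q$ that is nontrivial on
the subfield $R/\p$. So $\q$ is inert over $K^+$ and $[\OO/\q:R/\p]$ is odd.
The term for $\q$ is therefore odd exactly when the place under $\q$ lies in
$S(y)$, that is, when $\q$ was chosen. Hence $P_0-\Prin(y)$ has even
coefficients at all inert primes. It also lies in $Z(R)$, so by \eqref{ZB} it
lies in $B(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
By case (a) of Theorem~\ref{PP} we may assume that $K$ is a CM-field. Tate's
theorem shows that $[K^+:\Q]$ divides $\dim A$, so $K^+$ has an odd number of
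real places. They all lie in $S(-1)$, so by (A) this set also contains a finite
place. That place ramifies in $K$, because units are norms in unramified local
extensions (compare \cite[Lem.~10.2]{H95}). Thus case (b) of Theorem~\ref{PP}
applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM}
E. Berardini, A. Giangreco Maidana, and S. Marseglia,
\emph{Abelian surfaces over finite fields containing no curves of genus $3$ or
less}, arXiv:2408.02493.

\bibitem{H95}
E. W. Howe,
\emph{Principally polarized ordinary abelian varieties over finite fields},
Trans. Amer. Math. Soc. \textbf{347} (1995), 2361--2401.

\bibitem{H96}
E. W. Howe,
\emph{Kernels of polarizations of abelian varieties over finite fields},
J. Algebraic Geom. \textbf{5} (1996), 583--608; arXiv:2001.05111.

\bibitem{H01}
E. W. Howe,
\emph{Isogeny classes of abelian varieties with no principal polarizations},
Moduli of Abelian Varieties, Progr. Math. \textbf{195}, Birkh\"auser, Basel,
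2001, pp.~203--216; with a corrigendum (2022) at arXiv:math/0002232.

\bibitem{HMNR}
E. W. Howe, D. Maisner, E. Nart, and C. Ritzenthaler,
\emph{Principally polarizable isogeny classes of abelian surfaces over finite
fields}, Math. Res. Lett. \textbf{15} (2008), 121--127.

\bibitem{Mum}
D. Mumford,
\emph{Abelian Varieties}, 2nd ed., Oxford University Press, London, 1974.

\bibitem{OM}
O. T. O'Meara,
\emph{Introduction to Quadratic Forms}, Grundlehren Math. Wiss. \textbf{117},
Springer-Verlag, Berlin, 1973.

\bibitem{PR}
G. Prasad and A. S. Rapinchuk,
\emph{Local-global principles for embedding of fields with involution into
simple algebras with involution}, Comment. Math. Helv. \textbf{85} (2010),
583--645; arXiv:0806.0596.

\bibitem{Ryb}
S. Rybakov,
\emph{Principal polarizations on products of abelian varieties over finite
fields}, arXiv:2404.00652.

\bibitem{Sch}
W. Scharlau,
\emph{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. \textbf{270},
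Springer-Verlag, Berlin, 1985.

\bibitem{Serre}
J.-P. Serre,
\emph{Local Fields}, Grad. Texts in Math. \textbf{67}, Springer-Verlag,
New York, 1979.

\bibitem{Tate}
J. Tate,
\emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
\textup(d'apr\`es T.~Honda\textup)}, S\'eminaire Bourbaki 1968/69,
expos\'e 352, Lecture Notes in Math. \textbf{179}, Springer-Verlag, Berlin,
1971, pp.~95--110.

\end{thebibliography}

\end{document}
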